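\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RF}{RF}

\title{An Elementary Proof of Xie's Combinatorial Nonresonance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short topological proof of Xie's combinatorial criterion for the
nonresonance of a rank-one local system on a hyperplane arrangement
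complement. The proof takes place on the complement itself and uses one
explicit open set and one Morse function. It needs no resolution of
singularities, Hodge theory or perverse sheaves, and it works over every
coefficient field.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

How much of the topology of a hyperplane arrangement complement can be read
off from the intersection lattice? The cohomology ring can \cite{OS}, while
the fundamental group cannot \cite{Ryb}. For cohomology with twisted
coefficients, a basic form of the question asks for combinatorial conditions
that force it to be concentrated in the middle degree.

To be precise, let $\calA$ be a hyperplane arrangement in the complex
projective space $\PP^n$, let $\KK$ be a field, and let $\LL$ be a rank-one
local system of $\KK$-vector spaces on the complement $M(\calA)$. Write
$m(H)\in\KK^\times$ for the monodromy around $H\in\calA$. We call
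$(\calA,\LL)$ \textbf{nonresonant} if $H^p(M(\calA),\LL)=0$ whenever
$p\neq n$. The criteria below involve the set $\RF(\calA,\LL)$ of resonant
flats. These are the irreducible flats $\calF\subseteq\calA$ of rank at most
$n$ with $\prod_{H\in\calF}m(H)=1$; see \S\ref{subsection: combinatorics}.

For $\KK=\CC$, nonresonance criteria were found by Kohno \cite{Koh},
Esnault--Schechtman--Viehweg \cite{ESV} and Schechtman--Terao--Varchenko
\cite{STV}. Using a partial resolution and perverse sheaves, Cohen, Dimca and
Orlik proved a criterion whose rank-one case reads as follows.

\begin{thm}[{\cite[Theorem 1]{CDO}}]\label{thm: CDO}
Let $\KK=\CC$. If some hyperplane of $\calA$ belongs to no resonant flat,
then $(\calA,\LL)$ is nonresonant.
\end{thm}

Xie \cite[Theorem 1.4]{Xie} weakened this hypothesis by proving the case
$\KK=\CC$ of the next theorem. The purpose of this paper is to give it a
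simpler proof, in which the field plays no role.

\begin{thm}\label{main}
Let $\calA$ be a nonempty hyperplane arrangement in $\PP^n$, and let $\LL$ be
a rank-one local system on $M(\calA)$ over a field $\KK$. Suppose that the
only map $\lambda\colon\RF(\calA,\LL)\to\ZZ_{\geq0}$ for which
\[
H\longmapsto\sum_{\calF\ni H}\lambda(\calF)
\]
is constant on $\calA$ is $\lambda=0$. Then $(\calA,\LL)$ is nonresonant.
\end{thm}

For a line arrangement, the resonant flats of rank two correspond to the
\textbf{resonant points}: the points lying on at least three lines, where the
monodromies of all lines through the point have product $1$. Xie's
improvement \cite[Theorem 1.5]{Xie} of a result of Bailet, Dimca and Yoshinaga
\cite[Proposition 4.3]{BDY} now also follows over any field.

\begin{cor}\label{cor: one point}
Let $n=2$, and let $H_1,H_2\in\calA$ have nontrivial monodromy. If $H_1$
contains exactly one resonant point, and this point is not on $H_2$, then
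$(\calA,\LL)$ is nonresonant.
\end{cor}

The proof of Theorem \ref{main} in \cite{Xie} uses linear duality to turn the
hypothesis into a system of weights on $\calA$. It then relies on the
wonderful compactification, logarithmic extensions of $\LL$, Deligne's
comparison theorem and a vanishing theorem of Esnault and Viehweg. We keep the
duality step and replace the rest by two direct arguments. The weights single
out an open set $U\subseteq M(\calA)$, given by inequalities between the
moduli of the defining linear forms. Linear rotations show that
$H^*(U,\LL)=0$. Morse theory shows that $H^p(M(\calA),\LL)$ injects into
$H^p(U,\LL)$ for $p<n$.

Both arguments have precedents. Applying Morse theory to the modulus of a
product of powers of the defining forms goes back to Aomoto \cite{Aom}; see
also \cite{ET}. The closest result to our Morse-theoretic step is that of
Kohno and Pajitnov \cite{KP}, who treat affine arrangements with positive
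weights, and the index estimate is that of Andreotti and Frankel \cite{AF}.
Davis, Januszkiewicz and Leary \cite[\S5]{DJL} combine circle factors with a
Mayer--Vietoris argument when every flat of an affine arrangement has
nontrivial monodromy. Our cover of $U$ is modelled on the description of the
Bergman fan by chains of flats \cite{AK}, and flats of positive weight occur
in the tropical Lefschetz theorems of Adiprasito and Bj\"orner \cite{AB}. What
we add is the set $U$, which lets the two arguments work together for weights
of mixed signs and in the presence of resonant flats.

Section \ref{section: preliminary} constructs the weights and the pieces of
$U$, and recalls the facts we need from Morse theory. Section
\ref{section: vanishing} contains the two arguments and the proofs of Theorem
\ref{main} and Corollary \ref{cor: one point}.

\section{Preliminaries: Arrangements and Morse Theory}
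\label{section: preliminary}

From now on $\calA$ is nonempty and $M=M(\calA)$. We give $\CC^{n+1}$ its
standard Hermitian norm, and choose for each $H\in\calA$ a defining linear
form $l_H$ of norm one.

\subsection{Combinatorics}\label{subsection: combinatorics}

For $S\subseteq\calA$, let $\langle S\rangle$ be the span of the forms $l_H$
with $H\in S$, let $V(S)\subseteq\CC^{n+1}$ be their common kernel, and let
$r(S)=\dim\langle S\rangle$ be the \textbf{rank} of $S$. We write
$m(S)=\prod_{H\in S}m(H)$, and $a(S)=\sum_{H\in S}a(H)$ for a map
$a\colon\calA\to\QQ$.

A \textbf{flat} is a subset $\calF\subseteq\calA$ that contains every $H$ with
$l_H\in\langle\calF\rangle$. A nonempty flat is \textbf{irreducible} if it is
not the union of two proper subsets $S_1,S_2$ with
$r(S_1)+r(S_2)=r(\calF)$. It is \textbf{resonant} if it is irreducible,
$r(\calF)\leq n$ and $m(\calF)=1$.

We use Farkas' lemma \cite[\S7.3]{Sch}: if $v\in\QQ^d$ is not a nonnegative
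rational combination of $v_1,\dots,v_k\in\QQ^d$, then some rational linear
functional is positive at $v$ and nonpositive at every $v_i$. Parts (1) and
(2) below are a variant of the duality step in \cite[\S3.2]{Xie}.

\begin{lem}\label{lem: weights}
Under the hypothesis of Theorem \ref{main}, there is a map
$a\colon\calA\to\QQ$ such that
\begin{enumerate}
\item $a(\calA)>0$, and $a(S)\neq0$ for every nonempty $S\subseteq\calA$;
\item $a(\calF)<0$ for every resonant flat $\calF$;
\item every flat $\calF$ with $r(\calF)\leq n$ and $a(\calF)>0$ has a subset
$\calG$ with $m(\calG)\neq1$ and
$\langle\calF\rangle=\langle\calG\rangle\oplus
\langle\calF\setminus\calG\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $(1,\dots,1)\in\QQ^{\calA}$ is not a nonnegative rational
combination of the indicator vectors of resonant flats, since clearing
denominators would give a forbidden $\lambda$. Farkas' lemma gives $a$ with
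$a(\calA)>0$ and $a(\calF)\leq0$ for all resonant $\calF$. Subtracting a
sufficiently small positive rational number from every $a(H)$ gives (1) and
(2).

We prove (3) by induction on $\#\calF$. If $\calF$ is irreducible, then
$m(\calF)\neq1$ by (2), and we take $\calG=\calF$. Otherwise
$\calF=S_1\cup S_2$ for proper subsets with
$\langle\calF\rangle=\langle S_1\rangle\oplus\langle S_2\rangle$. Then $S_1$
and $S_2$ are disjoint flats, so one of them has positive weight. The subset
$\calG$ obtained for that flat also works for $\calF$.
\end{proof}

\subsection{Neighbourhoods of Flats}\label{subsection: neighbourhoods}

For a nonempty subset $S\subseteq\calA$ and $z\in\CC^{n+1}$, put
\[
\|z\|_S=\max_{H\in S}|l_H(z)|,\qquad q_S(z)=\min_{H\notin S}|l_H(z)|,
\]
with the convention $q_{\calA}(z)=\|z\|$. The seminorm $\|\cdot\|_S$ is a norm
on $V(S)^\perp$. So we can fix $0<\eps<1$ such that $2\eps\|u\|\leq\|u\|_S$
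for all $S$ and all $u\in V(S)^\perp$. Define the open sets
\[
U_S=\{[z]\in M \mid \|z\|_S<\eps\,q_S(z)\}.
\]
Thus on $U_S$ the forms in $S$ are much smaller than all the others. Since
$q_S$ is $1$-Lipschitz, we have
\begin{equation}\label{eqn: moving}
\eps\,q_S(z')>\|z\|_S-\tfrac12\|z'-z\|_S
\qquad\text{whenever } [z]\in U_S \text{ and } z'-z\in V(S)^\perp.
\end{equation}

\begin{lem}\label{lem: chains}
If $U_S\neq\emptyset$, then $S$ is a flat of rank at most $n$. If
$U_S\cap U_{S'}\neq\emptyset$, then $S\subseteq S'$ or $S'\subseteq S$.
\end{lem}

\begin{proof}
Let $[z]\in U_S$, and let $z'$ be the orthogonal projection of $z$ to $V(S)$.
Then $\|z'-z\|_S=\|z\|_S$, so $q_S(z')>0$ by \eqref{eqn: moving}. Hence
$z'\neq0$, and $S$ is exactly the set of hyperplanes through $[z']$. This
proves the first assertion. If $H\in S\setminus S'$ and
$H'\in S'\setminus S$, then a point $[z]\in U_S\cap U_{S'}$ would satisfy
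$|l_H(z)|<|l_{H'}(z)|<|l_H(z)|$. This proves the second.
\end{proof}

\subsection{Morse Theory}\label{subsection: Morse}

On a compact subset of a manifold, any smooth function can be approximated in
the $C^2$ norm by Morse functions \cite[Corollary 6.8]{Mil}. A smooth affine
variety of complex dimension $n$ has the homotopy type of a CW complex of
dimension at most $n$ (\cite{AF}, \cite[Theorem 7.2]{Mil}). We also use the
cell attachment theorem, in its standard form for functions that need not be
proper.

\begin{thm}[\cite{Pal}]\label{thm: Morse}
Let $\psi$ be a Morse function on a complete Riemannian manifold $X$, and
suppose that $|d\psi|$ is bounded below by a positive constant outside a
compact set. Let $t$ be a regular value. Then, up to homotopy, $X$ is obtained
from $\{\psi\leq t\}$ by attaching one $k$-cell for each critical point of
index $k$ in $\{\psi>t\}$.
\end{thm}

Indeed, $\psi$ has finitely many critical points and satisfies condition (C)
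of \cite{Pal}, which gives the statement with $\{\psi\leq b\}$ in place of $X$
for large $b$. The vector field $-\nabla\psi/|\nabla\psi|^2$ is bounded on
$\{\psi\geq b\}$, so its flow deformation retracts $X$ onto $\{\psi\leq b\}$.

\section{Nonresonance Theorems}\label{section: vanishing}

Theorem \ref{main} follows at once from two lemmas about a single open set.

\subsection{Main Tools}\label{subsection: main tools}

In this subsection we assume the hypothesis of Theorem \ref{main}, fix $a$ as
in Lemma \ref{lem: weights}, and put
\[
U=\bigcup_{a(S)>0}U_S.
\]

\begin{lem}\label{lem: acyclic}
We have $H^p(U,\LL)=0$ for all $p$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence and induction on the number of open sets, it
suffices to show that $H^*(X,\LL)=0$ for every nonempty intersection
$X=U_{S_1}\cap\dots\cap U_{S_k}$ with $k\geq1$ and all $a(S_i)>0$. By Lemma
\ref{lem: chains}, the $S_i$ form a chain of flats of rank at most $n$. Let
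$\calF$ be the largest, and choose $\calG\subseteq\calF$ as in Lemma
\ref{lem: weights}(3).

The space $\langle\calF\rangle=\langle\calG\rangle\oplus
\langle\calF\setminus\calG\rangle$ is the dual of $V(\calF)^\perp$. So for
each $\zeta\in\CC$ there is a unique linear endomorphism $T_\zeta$ of
$\CC^{n+1}$ that is the identity on $V(\calF)$, preserves $V(\calF)^\perp$,
and satisfies
\begin{equation}\label{eqn: rotation}
l_H\circ T_\zeta=
\begin{cases}
\zeta\, l_H, & H\in\calG,\\
|\zeta|\, l_H, & H\in\calF\setminus\calG.
\end{cases}
\end{equation}
It depends continuously on $\zeta$, and $T_1$ is the identity. Let $[z]\in X$.
Since $\|T_\zeta z-z\|_{\calF}\leq|1-\zeta|\,\|z\|_{\calF}$, inequality
\eqref{eqn: moving} gives
\begin{equation}\label{eqn: estimate}
\eps\,q_{\calF}(T_\zeta z)>\bigl(1-\tfrac12|1-\zeta|\bigr)\|z\|_{\calF}.
\end{equation}

Let $\gamma\colon S^1\to\CC^\times$ be the loop that runs from $1$ to $1/3$
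along the real axis, goes once counterclockwise around the circle
$|\zeta|=1/3$, and returns to $1$ along the real axis. For $\zeta$ on this
loop we have $1-\frac12|1-\zeta|\geq|\zeta|$. The right side of
\eqref{eqn: estimate} is then at least
$|\zeta|\,\|z\|_{\calF}=\|T_\zeta z\|_{\calF}$, so $[T_\zeta z]\in U_{\calF}$.
If $S_i\subsetneq\calF$, then on $U_{\calF}$ the minimum defining $q_{S_i}$ is
attained in $\calF\setminus S_i$. So whether a point of $U_{\calF}$ lies in
$U_{S_i}$ depends only on the ratios of the numbers $|l_H|$ with $H\in\calF$,
and $T_\zeta$ preserves these ratios. We therefore obtain a continuous map
\[
h\colon X\times S^1\longrightarrow X,\qquad
h([z],\theta)=[T_{\gamma(\theta)}z],
\]
which is the identity of $X$ at the base point of $S^1$.

The monodromy of $\LL$ along the loop $h([z],\cdot)$ is
$\prod_H m(H)^{w_H}$, where $w_H$ is the winding number of
$l_H(T_{\gamma(\theta)}z)$ around $0$. By \eqref{eqn: rotation}, $w_H=1$ for
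$H\in\calG$ and $w_H=0$ for $H\in\calF\setminus\calG$. For $H\notin\calF$, the
function $\zeta\mapsto l_H(T_\zeta z)$ has no zero in the disc $|\zeta|\leq1$
by \eqref{eqn: estimate}, so $w_H=0$. The monodromy is thus $m(\calG)\neq1$.

A nontrivial rank-one local system on a circle has no cohomology. Hence the
Leray spectral sequence of the projection $X\times S^1\to X$ gives
$H^*(X\times S^1,h^*\LL)=0$. The identity of $H^*(X,\LL)$ factors through this
group, so $H^*(X,\LL)=0$.
\end{proof}

\begin{lem}\label{lem: injective}
The restriction map $H^p(M,\LL)\to H^p(U,\LL)$ is injective for $p<n$.
\end{lem}

\begin{proof}
Consider the smooth functions on $M$ given by
\[
\rho_H([z])=\frac{|l_H(z)|}{\|z\|}\in(0,1],\qquad
\varphi=\sum_{H\in\calA}a(H)\log\rho_H .
\]

\emph{Step 1: $\varphi$ is bounded below on $M\setminus U$.}
Given a point of $M\setminus U$, number the hyperplanes $H_1,\dots,H_d$ so
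that the values $\rho_k$ of $\rho_{H_k}$ at this point satisfy
$\rho_1\leq\dots\leq\rho_d$. Put $\rho_{d+1}=1$ and $S_k=\{H_1,\dots,H_k\}$.
Summation by parts gives
\[
\varphi=\sum_{k=1}^{d}a(S_k)\log\frac{\rho_k}{\rho_{k+1}}.
\]
The terms with $a(S_k)<0$ are nonnegative. If $a(S_k)>0$, then the point is
not in $U_{S_k}$, so $\rho_k/\rho_{k+1}\geq\eps$. Hence
$\varphi\geq d\,(\max_S a(S))\log\eps$.

\emph{Step 2: $|d\varphi|\geq c>0$ outside a compact set $C\subseteq M$, for a
complete metric.}
Let $g_{\mathrm{FS}}$ be the Fubini--Study metric, and give $M$ the metric
\[
g=g_{\mathrm{FS}}+\sum_{H\in\calA}(d\log\rho_H)^2 .
\]
On a $g$-bounded set all the functions $\log\rho_H$ are bounded, so such a set
is relatively compact in $M$. Hence $g$ is complete.

Let $x\in\PP^n\setminus M$, and let $\calF$ be the set of hyperplanes through
$x$. Write $z=w+u$ with $w\in V(\calF)$ and $u\in V(\calF)^\perp$. The flow
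$[w+u]\mapsto[w+e^su]$ is generated by a smooth vector field $\xi$ on $\PP^n$,
which vanishes at $x$. Let $[z]\in M$ tend to $x$. For $H\in\calF$ we have
$\xi(\log\rho_H)=1-\|u\|^2/\|z\|^2\to1$. For $H\notin\calF$ the function
$\log\rho_H$ is smooth near $x$, so $\xi(\log\rho_H)\to0$. Therefore
\[
|d\varphi|_g\geq\frac{|\xi(\varphi)|}{|\xi|_g}
\longrightarrow\frac{|a(\calF)|}{\sqrt{\#\calF}},
\]
and the limit is positive by Lemma \ref{lem: weights}(1). As
$\PP^n\setminus M$ is compact, the required $c$ and $C$ exist.

\emph{Step 3: attaching cells.}
In a standard affine chart, $\varphi$ is the sum of a pluriharmonic function
and $-a(\calA)\log\|z\|$. Since $a(\calA)>0$, its Levi form is a negative
multiple of the Fubini--Study form. Choose a compactly supported smooth
function $\chi$ on $M$ equal to $1$ near $C$, and a Morse function $f$ that is
$C^2$-close to $\varphi$ on the support of $\chi$. If the approximation is
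close enough, then $\psi=\varphi+\chi(f-\varphi)$ has negative definite Levi
form and satisfies $|d\psi|_g\geq c/2$ outside $C$. It equals $f$ near $C$, so
it is a Morse function with finitely many critical points.

Let $Q$ be the real Hessian of $\psi$ at a critical point. Negativity of the
Levi form means that $Q(v)+Q(iv)<0$ for $v\neq0$. So a real subspace $E$ on
which $Q$ is positive definite satisfies $E\cap iE=0$, and has dimension at
most $n$. Hence every critical point has index at least $n$.

Since $\psi-\varphi$ is bounded, Step 1 gives a regular value $t$ with
$N=\{\psi\leq t\}\subseteq U$. By Theorem \ref{thm: Morse}, $M$ is obtained
from $N$ up to homotopy by attaching cells of dimension at least $n$. So for
$p<n$ we have $H^p(M,N;\LL)=0$, and $H^p(M,\LL)\to H^p(N,\LL)$ is injective.
This map factors through $H^p(U,\LL)$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main} and the Application to Line
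Arrangements}\label{subsection: proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p<n$, Lemmas \ref{lem: acyclic} and \ref{lem: injective} give
$H^p(M,\LL)=0$. Since $\calA$ is nonempty, $M$ is a smooth affine variety of
dimension $n$, so $H^p(M,\LL)=0$ for $p>n$ as well.
\end{proof}

The deduction of the corollary is that of \cite[\S3.2]{Xie}, with an argument
on fundamental groups in place of the logarithmic exact sequence used there.

\begin{proof}[Proof of Corollary \ref{cor: one point}]
Let $x$ be the resonant point on $H_1$. Enlarge $\calA$ to $\calA'$ by adding
the lines that join $x$ to the intersection points of $\calA$ on $H_2$. The
new lines have trivial monodromy. As $M(\calA')$ is Zariski open in $M$, the
map $\pi_1(M(\calA'))\to\pi_1(M)$ is surjective, so restriction is injective
on $H^0$ and $H^1$. It therefore suffices to check the hypothesis of Theorem
\ref{main} for $\calA'$.

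Suppose that $\sum_{\calF\ni H}\lambda(\calF)=c$ for all $H\in\calA'$. The set
$\calF_x$ of lines through $x$ is the only resonant flat of $\calA'$
containing $H_1$, so $\lambda(\calF_x)=c$. Hence $\lambda$ vanishes on every
other resonant flat that shares a line with $\calF_x$. A resonant flat
containing $H_2$ has rank two and differs from $\calF_x$, and by construction
it shares a line with $\calF_x$. Taking $H=H_2$ gives $c=0$, so $\lambda=0$.
\end{proof}

\begin{rmk}
For $\KK=\CC$, Theorem \ref{main} can also be reduced to
\cite[Corollary 15]{STV}, by the integer translation of weights used in
\cite[\S4]{CDO}. That result gives nonresonance if
$m(H)=\exp(-2\pi i\alpha_H)$, where $\sum_H\alpha_H=0$ and
$\sum_{H\in\calF}\alpha_H\notin\ZZ_{\geq0}$ for every irreducible flat $\calF$
of rank at most $n$. Starting from any exponents $\alpha_H$ of sum zero, one
meets the last condition by adding $k\bigl(a(H)-a(\calA)/\#\calA\bigr)$ to
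$\alpha_H$, for a sufficiently large and divisible integer $k$. This route
leaves a resolution of singularities, Deligne's comparison theorem and
Yuzvinsky's vanishing theorem for the Orlik--Solomon algebra inside the cited
result. The proof above uses none of them.
\end{rmk}

\end{document}
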